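\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}

\title{Rogue waves of unbounded height in the semi-focusing fiber model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogue waves that grow from weak noise on a continuous wave are studied for the coupled nonlinear Schr\"odinger (CNLS) system on a periodic window, with cross-phase coupling $g>1$. If the two dispersions have the same sign, the amplitude is bounded at all distances. If they have opposite signs, it is proved that the height of the largest wave diverges in probability as the noise vanishes, although the growth rate of modulation instability (MI) is smaller than in the focusing case. The nonlinear stage of the instability is obtained in closed form. It gives the exact asymptotic height of the largest wave, the amplitude distribution, the optimal ellipticity angle and the shape of the rogue wave. Neither integrability nor weak nonlinearity is assumed.
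\end{abstract}

\maketitle

Waves that rise to several times the level of their surroundings were first studied at sea \cite{kharif} and were later observed in optical fibers \cite{solli}. In both settings the basic model is the nonlinear Schr\"odinger (NLS) equation. The basic statistical question is also the same: how high are the waves that emerge from a weakly perturbed background, and how often do they occur?

The mechanism most often invoked is MI, and its nonlinear stage is understood mainly in integrable models. There, rogue wave solutions have been tied to instability at low frequencies \cite{baronio}, and the periodic problem has been solved asymptotically for finitely many unstable modes \cite{gs}. Breathers of arbitrarily large amplitude have been found near a singularity of the gain \cite{wang}. The statistics of noise-induced MI have been explored numerically \cite{az,agafontsev}. Rigorous large deviation estimates for extreme waves are available when the nonlinearity is weak \cite{ggks,fanye}.

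For two coupled fields, which in general do not form a known integrable system, Ablowitz and Horikis \cite{ah} found by simulation that larger MI growth rates need not produce more or larger rogue events. Their focusing system gave the largest events, their semi-focusing system gave smaller ones, and their defocusing system gave essentially none. Here the failure of the growth rate as a predictor is proved, and for weak noise on a continuous wave (cw) it turns out to be much stronger. The semi-focusing waves exceed the focusing ones by an arbitrarily large factor, and their statistics can be computed exactly. We know of no earlier rigorous law for rogue wave heights in the fully nonlinear stage of MI that does not rely on integrability.

The equations, normalized as in Ref.~\cite{ah}, are
\begin{subequations}\label{cnls}
\begin{gather}
iu_z+\tfrac{d_1}{2}u_{tt}+(|u|^2+g|v|^2)u=0,\\
iv_z+\tfrac{d_2}{2}v_{tt}+(g|u|^2+|v|^2)v=0,
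\end{gather}
\end{subequations}
where $g=(2+2\sin^2\theta)/(2+\cos^2\theta)$ and $\theta$ is the ellipticity angle. The system is focusing if $d_1=d_2=1$, defocusing if $d_1=d_2=-1$, and semi-focusing if $d_1=-1$, $d_2=1$. Opposite signs do not arise for two polarizations of one color. They do arise for two colors of equal group velocity on either side of a zero of the dispersion, and for crossing water waves \cite{ah2}.

Throughout, $g>1$, that is, $\tan^2\theta>1/2$, and we put $s=\sqrt{g^2-1}$. The fields are periodic, with $t\in\T=\mathbb R/L\mathbb Z$ for any fixed $L>0$, so that wavenumbers lie in $(2\pi/L)\mathbb Z$. Integrals over $\T$ are normalized as averages $\langle\cdot\rangle$.

Perturbations of the cw $u=v=e^{i(1+g)z}$ proportional to $e^{i(kt-\omega z)}$ satisfy
\[
(\omega^2-k^4/4+d_1k^2)(\omega^2-k^4/4+d_2k^2)=g^2d_1d_2k^4 .
\]
In the focusing and defocusing cases the unstable band is finite, and the maximal growth rates over real $k$ are $g+1$ and $g-1$. In the semi-focusing case $\omega^2=k^4/4\pm isk^2$. Let $\omega_k$ be the root with positive real and imaginary parts, and let $\gamma_k=\operatorname{Im}\omega_k$, $\gamma_0=0$. Then $s^2=\gamma_k^2(1+4\gamma_k^2/k^4)$ for $k\ne0$. Hence $\gamma_k$ is positive, increases with $|k|$, and satisfies
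\begin{equation}\label{gain}
s-\gamma_k=2s^3k^{-4}+O(k^{-8}).
\end{equation}
The limiting rate $s$ lies between $g-1$ and $g+1$, but the band is unbounded. This is an idealization of the flat gain of two-pump parametric amplifiers \cite{marhic}.

We perturb the cw by Gaussian noise,
\[
u(t,0)=1+\varepsilon\sum_k\sigma_k\xi_ke^{ikt},\qquad
v(t,0)=1+\varepsilon\sum_k\sigma_k\zeta_ke^{ikt},
\]
where $\xi_k,\zeta_k$ are independent standard complex Gaussians. Two spectra are treated together. Each comes with a frequency scale $K\to\infty$.
\begin{itemize}
\item[(A)] Noise of fixed profile: $\sigma_k=(1+k^2)^{-\alpha/2}$ with any fixed $\alpha\ge2$, and $\varepsilon\to0$. Here $K=(\log\varepsilon^{-1})^{1/4}$.
\item[(B)] Band noise: $\sigma_k=1$ for $K\le|k|\le2K$ and $\sigma_k=0$ otherwise, with $e^{-K^4}\le\varepsilon\le K^{-3}$.
\end{itemize}
In both cases the perturbation tends to zero in $H^1$, in probability. As in Ref.~\cite{ah}, the amplification is
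\[
\eta(t,z)=\left(\frac{|u(t,z)|^2+|v(t,z)|^2}{\max_t\{|u(t,0)|^2+|v(t,0)|^2\}}\right)^{1/2},
\]
and a rogue event is one with $\eta\ge3$. We write w.h.p.\ for ``with probability tending to one as $K\to\infty$''. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $g$, $L$, $\alpha$ and the length $Z$ below, but not on $K$ or $\varepsilon$.

When the dispersions have the same sign, an elementary energy argument limits the height.

\begin{theorem}\label{t1}
Let $H=\sup_{t\in\T,\,z\ge0}\eta$. For noise (A) or (B) and every $\delta>0$, w.h.p.
\[
H^2\le1+(1+g)L^2+\delta\quad\text{(focusing)},\qquad
(H-1)^2(H+2)\le\frac{3(g-1)L}{4\sqrt2}+\delta\quad\text{(defocusing)}.
\]
\end{theorem}

\begin{proof}
Let $d=d_1=d_2$, $\rho^2=(|u|^2+|v|^2)/2$ and $W=|u|^4+|v|^4+2g|u|^2|v|^2$. Then $4\rho^4\le W\le2(1+g)\rho^4$ and $2\rho_t^2\le|u_t|^2+|v_t|^2$. Conservation of power and energy gives, uniformly in $z$,
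\[
\langle\rho^2\rangle=1+o(1),\qquad \langle|u_t|^2+|v_t|^2-dW\rangle=-2d(1+g)+o(1).
\]
Let $h=\max_t\rho$. Over one period, $\rho$ passes from $h$ to a value at most $1+o(1)$ and back. For $d=1$ this gives $h^2-1\le L\langle\rho|\rho_t|\rangle+o(1)$, while the energy gives $\langle\rho_t^2\rangle\le(1+g)(h^2-1)+o(h^2)$. The first bound follows by Cauchy--Schwarz. For $d=-1$,
\[
g-1+o(1)\ge\langle\rho_t^2+2(\rho^2-1)^2\rangle\ge2\sqrt2\,\langle|\rho_t||\rho^2-1|\rangle
\ge\frac{4\sqrt2}{L}\int_1^h(y^2-1)\,dy-o(1),
\]
and the last integral is $(h-1)^2(h+2)/3$.
\end{proof}

For example, when $g=2$ and $\pi<L<37$, the defocusing cw is unstable, yet w.h.p.\ no rogue event occurs at any distance.

The semi-focusing energy is indefinite and gives no such bound. To describe what happens instead, define
\begin{equation}\label{x}
x(z)=\frac{2(g-1)}{2g-1+g\cosh2sz},\qquad x_*=x(0)=\frac{2(g-1)}{3g-1},\qquad\kappa^2=\frac{4(g-1)}{g}.
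\end{equation}
Differentiation shows that $x'^2=x^2[4g^2(1-x)^2-(2+(g-1)x)^2]$. We may therefore define a smooth angle $\phi(z)$, with $\phi(0)=\pi$, by
\begin{equation}\label{phi}
\cos\phi=-\frac{2+(g-1)x}{2g(1-x)},\qquad\sin\phi=\frac{x'}{2gx(1-x)} .
\end{equation}
Set
\begin{equation}\label{ab}
a=\sqrt{1-x}\,e^{i\vartheta},\qquad b=\sqrt x\,e^{i(\vartheta+\phi/2)},\qquad
\vartheta(z)=\int_{-\infty}^zx(1+g\cos\phi)\,dz'.
\end{equation}
Next define a distance $z_1$ and an amplified spectrum $p_k$, with $p_0=0$, by
\begin{equation}\label{z1}
\frac{g^2\varepsilon^2}{2s^2}\sum_{k\ne0}\sigma_k^2e^{2\gamma_kz_1}=\frac{\kappa^2}{K^2},\qquad
p_k=\frac{\sigma_k^2e^{2\gamma_kz_1}}{\sum_{j\ne0}\sigma_j^2e^{2\gamma_jz_1}} .
\end{equation}
The noise determines independent standard complex Gaussians $\chi_k$, given in (\ref{chi}) below. With them we form
\[
Y(t,z)=\sum_k\sqrt{p_k}\,\chi_ke^{ikt-ik^2z/2},\qquad\mu^2=\langle|Y|^2\rangle,\qquad X=Y/\mu,\qquad z_*=z_1+s^{-1}\log(K/\mu).
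\]
Thus $X$ is a free Schr\"odinger wave of unit power. The number $\mu$ does not depend on $z$.

\begin{theorem}\label{t2}
Consider the semi-focusing system with noise (A) or (B), and fix $Z>0$. W.h.p., $\mu=1+o(1)$, $z_*=s^{-1}\log\varepsilon^{-1}+O(\log K)$, and
\begin{equation}\label{burst}
\begin{aligned}
u&=e^{i(1+g)z}\,[a(z-z_*)+b(z-z_*)\overline{X(t,z)}]+O(K^{-1/6}),\\
v&=e^{i(1+g)z}\,[a(z-z_*)+b(z-z_*)X(t,z)]+O(K^{-1/6}),
\end{aligned}
\end{equation}
uniformly for $t\in\T$ and $0\le z\le z_*+Z$. Moreover, in probability,
\begin{gather}
\frac1{\log K}\max_{t\in\T,\ 0\le z\le z_*+Z}\eta^2\longrightarrow3x_*=\frac{6(g-1)}{3g-1},\label{height}\\
\frac1L\,\big|\{t\in\T:\eta(t,z_*)>h\}\big|\longrightarrow\exp\Big(-1-\frac{h^2-1}{x_*}\Big)\qquad\text{for each }h\ge1.\label{pdf}
\end{gather}
\end{theorem}

The cw thus lends a fraction $x(z-z_*)$ of its power to a high-frequency Gaussian sea and then takes it back. During this burst, rogue events of any prescribed height occur w.h.p. For noise of fixed profile the largest wave obeys
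\[
\eta_{\max}^2\sim\frac{3(g-1)}{2(3g-1)}\,\log\log\frac1\varepsilon ,
\]
so that weaker noise produces higher waves. The reason is that weaker noise is amplified over a longer distance, during which (\ref{gain}) selects a higher and broader band.

In terms of the ellipticity angle, $x_*=2(3\sin^2\theta-1)/(3+7\sin^2\theta)$. This increases from $0$ at $\theta\approx35.3^\circ$ to $2/5$ at $\theta=90^\circ$. Both the limiting height and the limiting frequency of large events are therefore greatest at $\theta=90^\circ$, where $\eta_{\max}^2\sim\frac65\log K$.

We now prove Theorem \ref{t2}. The passage from linear to nonlinear instability follows the general scheme of Guo and Strauss \cite{guo}. The resonant exchange that drives the burst is the one used by Gr\'ebert, Paturel and Thomann \cite{gpt} to produce beating between two modes. That high frequencies act on low ones through a mean field is known for the scalar equation \cite{molinet,oh}.

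Put $\psi=(e^{-i(1+g)z}v,\ e^{i(1+g)z}\bar u)$. Then (\ref{cnls}) becomes
\begin{equation}\label{psi}
i\psi_z+\tfrac12\psi_{tt}=F(\psi),\qquad F_j(\psi)=\sum_{l=1}^2A_{jl}(|\psi_l|^2-1)\psi_j,\qquad
A=\begin{pmatrix}-1&-g\\ g&1\end{pmatrix},
\end{equation}
and the cw is $\mathbf1=(1,1)$. Errors are measured in the norm
\[
\|f\|_K^2=\sum_km_k^2|f_k|^2,\qquad m_k=1+|k|/K,
\]
where $f_k$ are the Fourier coefficients. By Cauchy--Schwarz,
\begin{equation}\label{sob}
\|f\|_{L^\infty}\le\sum_k|f_k|\lesssim K^{1/2}\|f\|_K .
\end{equation}
It is therefore enough to establish (\ref{burst}) with an error $O(K^{-2/3})$ in this norm.

Consider first the linearized equation $if_z+\frac12f_{tt}=A(f+\bar f)$. Let $\phi_0=\phi(-\infty)$, so that $\cos\phi_0=-1/g$ and $\sin\phi_0=s/g$. The vector $\ev=(e^{i\phi_0/2},e^{-i\phi_0/2})$ satisfies $A\ev=is\,\ev$, and $A\bar\ev=-is\,\bar\ev$. The linear functional $\ell$ with $\ell(\ev)=1$ and $\ell(\bar\ev)=0$ has squared norm $g^2/(2s^2)$.

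The $k$th Fourier coefficients $y,\tilde y$ of $\operatorname{Re}f,\operatorname{Im}f$ obey $y'=\frac12k^2\tilde y$ and $\tilde y'=-(\frac12k^2+2A)y$. For $k\neq0$, their components along $\ev$ satisfy
\[
y+i\tilde y=e^{-i\omega_kz}\,(y+i\tilde y)(0)+\big[(\nu^{-1}-1)\tilde y(0)-i(\nu-1)y(0)\big]\sin\omega_kz,
\]
where $\nu=2\omega_k/k^2=1+O(k^{-2})$. The components along $\bar\ev$ satisfy the same formula with $\bar\omega_k,\bar\nu$. Writing $n_k=|f_k(0)|+|f_{-k}(0)|$, we obtain for $z\ge0$
\begin{equation}\label{lin}
f_k(z)=e^{-i\omega_kz}\ell(f_k(0))\,\ev+O\big((k^{-2}e^{\gamma_kz}+1)n_k\big)\quad(k\ne0),\qquad|f_0(z)|\lesssim(1+z)n_0 .
\end{equation}
In particular, every solution of the linearized equation satisfies
\begin{equation}\label{semi}
\|f(z)\|_K\lesssim e^{sz}\|f(0)\|_K .
\end{equation}

Let $f^{\rm lin}$ be the linearized solution with data $\psi(0)-\mathbf1$. Its initial Fourier coefficients are $\varepsilon\sigma_k(\zeta_k,\bar\xi_{-k})$. By (\ref{z1}), for each $k$ with $p_k>0$ the relation
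\begin{equation}\label{chi}
e^{-i\omega_kz_1}\ell(f^{\rm lin}_k(0))=\kappa K^{-1}\sqrt{p_k}\,\chi_k\,e^{-ik^2z_1/2}
\end{equation}
defines a standard complex Gaussian $\chi_k$, and these are independent.

\begin{lemma}\label{l1}
We have $z_1=s^{-1}\log\varepsilon^{-1}+O(\log K)$, $z_1\to\infty$, and
\begin{equation}\label{env}
p_k\lesssim K^{-1}\min(|k|/K,\,K/|k|)^4\qquad(k\neq0).
\end{equation}
W.h.p., $\mu=1+o(1)$, the coefficients $c_k=\sqrt{p_k}\chi_k/\mu$ of $X$ satisfy
\begin{equation}\label{c}
\|X\|_K\lesssim1,\qquad\max_k|c_k|\le K^{-2/5},\qquad\sum_{k\ne0}|c_k|/k^2\le K^{-1},
\end{equation}
and
\begin{gather}
\|f^{\rm lin}(z)\|_K\lesssim K^{-5/6}e^{-3s(z_1-z)/4}\qquad(0\le z\le z_1),\label{small}\\
\|f^{\rm lin}(z_1)-\kappa K^{-1}Y(\cdot,z_1)\,\ev\|_K\le K^{-2}.\label{match}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{gain}), $s-\gamma_k\asymp k^{-4}$ for $k\ne0$. In case (A) this gives
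\[
\sum_{k\ne0}\sigma_k^2e^{2\gamma_kz}\asymp e^{2sz}z^{(1-2\alpha)/4}\qquad(z\ge1).
\]
Hence $z_1=K^4/s+O(\log K)$, and $p_k\lesssim K^{-1}|k/K|^{-2\alpha}e^{-c(K/k)^4}$ for some $c>0$. In case (B), $z_1\lesssim\log\varepsilon^{-1}\le K^4$, so $(s-\gamma_k)z_1=O(1)$ on the band. There $p_k\asymp K^{-1}$, and $sz_1=\log\varepsilon^{-1}-\frac32\log K+O(1)$. This proves the deterministic claims.

By (\ref{env}), $\mu^2$ has mean $1$ and $\|Y\|_K^2$ has bounded mean, and both have variance $O(K^{-1})$. Also
\[
\mathbb E\sum_kp_k^6|\chi_k|^{12}\lesssim K^{-5},\qquad\mathbb E\sum_{k\ne0}\sqrt{p_k}\,|\chi_k|/k^2\lesssim K^{-3/2}.
\]
The inequalities of Chebyshev and Markov give $\mu=1+o(1)$ and (\ref{c}).

Let $\tilde\gamma_k=\max(\gamma_k,3s/4)$ and $S=\sum_km_k^2n_k^2e^{2\tilde\gamma_kz_1}$. The modes with $\gamma_k\ge3s/4$ contribute $O(K^{-2})$ to $\mathbb ES$, by (\ref{z1}) and (\ref{env}). The finitely many other modes are excited only in case (A), where they contribute $\varepsilon^{1/2}K^{O(1)}$. So $S\le K^{-5/3}$ w.h.p. Since (\ref{lin}) gives $|f^{\rm lin}_k(z)|\lesssim n_ke^{\tilde\gamma_kz}$, (\ref{small}) follows.

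Finally, by (\ref{lin}) and (\ref{chi}), the mean square of the left side of (\ref{match}) is at most a constant times
\[
K^{-2}\sum_{k\ne0}m_k^2k^{-4}p_k+\varepsilon^2\sum_km_k^2\sigma_k^2+\varepsilon^2\sigma_0^2(1+z_1)^2\lesssim K^{-5}.
\]
Markov's inequality gives (\ref{match}).
\end{proof}

Until (\ref{burst}) is proved we work on the event of Lemma \ref{l1}, and the argument is deterministic. In the nonlinear stage we look for an approximate solution $\Psi=P(z)+Q(z)X$ with $P,Q\in\mathbb C^2$. Put
\[
R_1=\bar X,\qquad R_2=X^2,\qquad R_3=|X|^2-1,\qquad R_4=|X|^2X-2X .
\]
Then, identically,
\begin{equation}\label{expand}
\begin{aligned}
(|\Psi_l|^2-1)\Psi_j={}&(|P_l|^2+|Q_l|^2-1)P_j+P_l\bar Q_lQ_j
+\big[(|P_l|^2+2|Q_l|^2-1)Q_j+\bar P_lQ_lP_j\big]X\\
&+P_l\bar Q_lP_jR_1+\bar P_lQ_lQ_jR_2+(|Q_l|^2P_j+P_l\bar Q_lQ_j)R_3+|Q_l|^2Q_jR_4 .
\end{aligned}
\end{equation}
Take $P=(a,\bar a)$ and $Q=(b,\bar b)$ with $|a|^2+|b|^2=1$. In both components of (\ref{psi}), the first line of (\ref{expand}) is balanced exactly if
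\begin{equation}\label{ode}
a'=i(|b|^2a+g\bar ab^2),\qquad b'=i\big[(1+g|b|^2)b+ga^2\bar b\big].
\end{equation}
In the polar variables of (\ref{ab}), these equations read $\vartheta'=x(1+g\cos\phi)$ and
\[
x'=-\partial_\phi\mathcal H,\qquad\phi'=\partial_x\mathcal H,\qquad\mathcal H=2x+(g-1)x^2+2gx(1-x)\cos\phi .
\]
By (\ref{phi}), the curve $(x,\phi)$ lies on $\mathcal H=0$ and satisfies the equation for $x'$. Differentiating $\mathcal H=0$ gives the equation for $\phi'$ when $z\ne0$, and continuity gives it at $z=0$. So (\ref{ab}) solves (\ref{ode}). The explicit formulas also show that $|b|\le\kappa e^{sz}$ and, for $z\le Z$,
\begin{equation}\label{tail}
a=1+O(e^{2sz}),\qquad(b,\bar b)=\kappa e^{sz}\ev+O(e^{3sz}).
\end{equation}
From now on $a$ and $b$ are evaluated at $z-z_*$. We have shown that
\begin{equation}\label{res}
i\Psi_z+\tfrac12\Psi_{tt}=F(\Psi)+\sum_{j=1}^4B_j(z)R_j,
\end{equation}
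where, by (\ref{expand}) and (\ref{ode}),
\begin{equation}\label{B}
|B_1|+|B_1'|\lesssim e^{s(z-z_*)},\qquad|B_j|+|B_j'|\lesssim e^{2s(z-z_*)}\quad(j=2,3,4).
\end{equation}

The terms $R_j$ are not small, but they oscillate. To exploit this, let $J$ be an interval of $z$ with $|J|\le1$, and set
\[
\|f\|_{q,J}=\|f\|_{L^q(\T\times J)}+K^{-1}\|f_t\|_{L^q(\T\times J)},\qquad
\|f\|_J=\|f\|_{4,J}+\sup_{z\in J}\|f(z)\|_K .
\]
Let $D_JR$ be the solution of $iw_z+\frac12w_{tt}=R$ that vanishes at the left end of $J$. Bourgain's periodic $L^4$ estimate \cite{bourgain}, applied to a function and to its $t$-derivative, gives
\begin{equation}\label{str}
\|U\|_{4,J}\lesssim|J|^{1/8}\|U(0)\|_K,\qquad\|D_JR\|_J\lesssim\|R\|_{4/3,J}
\end{equation}
for every free wave $U$, that is, every solution of $iU_z+\frac12U_{tt}=0$. As in Ref.~\cite{bourgain}, these estimates and the conservation of both powers make (\ref{cnls}) globally well posed in $H^1$.

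\begin{lemma}\label{l2}
For $B\in C^1(J)$, let $\beta=\sup_J(|B|+|B'|)$. Then $\|D_J(BR_1)\|_J\lesssim\beta K^{-1}$, and $\|D_J(BR_j)\|_J\lesssim\beta K^{-2/3}$ for $j=2,3,4$.
\end{lemma}

\begin{proof}
If $U$ is a free wave, then $D_J(Be^{i\Omega z}U)=-iU\int^zBe^{i\Omega z'}dz'$. Integration by parts and (\ref{str}) bound its norm by $C\beta\|U(0)\|_K/(1+|\Omega|)$. We decompose each $R_j$ into terms $e^{i\Omega z}U$ and add up the quantities $\|U(0)\|_K/(1+|\Omega|)$. Recall that $c_0=0$.

The term of $R_1$ containing $\bar c_k$ has $\Omega=k^2$. By (\ref{c}) and Cauchy--Schwarz, the sum is at most $\sum m_k|c_k|/k^2\lesssim K^{-1}$.

Interpolation between $\ell^2$ and $\ell^\infty$ gives $\|c\|_{\ell^{12}}\le K^{-1/3}$. By H\"older's inequality and (\ref{sob}), uniformly in $j$,
\begin{equation}\label{third}
\sum_{k\ne0}\frac{m_k|c_{j+k}|}{|k|}\lesssim\|c\|_{\ell^{12}}+K^{-1}\|c\|_{\ell^1}\lesssim K^{-1/3}.
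\end{equation}
In $R_2$ the term $c_jc_k$ has wavenumber $j+k$ and $\Omega=jk$, and $m_{j+k}\le m_jm_k$. In $R_3$ the term $c_{j+k}\bar c_j$ has wavenumber $k\ne0$ and $\Omega=-jk$. In each case two applications of (\ref{third}) bound the sum by $CK^{-2/3}$.

Lastly, since $\sum|c_k|^2=1$,
\[
R_4=\sum_{j,l\ne0}e^{ijlz}U_{jl}-U_0,
\]
where the free waves $U_{jl}$ and $U_0$ have $k$th coefficients $c_{k+j}\bar c_{k+j+l}c_{k+l}$ and $|c_k|^2c_k$. Using $m_k\le m_{k+j}+m_{k+j+l}+m_{k+l}$ and (\ref{c}), we find
\[
\|U_0\|_K+\sup_{j,l}\|U_{jl}\|_K\lesssim K^{-4/5},\qquad\sum_{j,l}\|U_{jl}\|_K^2\lesssim1 .
\]
Hence $\sum_{j,l\ne0}\|U_{jl}\|_K/|jl|\lesssim(\sum\|U_{jl}\|_K^{12})^{1/12}\lesssim K^{-2/3}$.
\end{proof}

These errors have to be followed over a distance that tends to infinity. The next lemma shows that they grow no faster than the instability itself.

\begin{lemma}\label{l3}
For each $M\ge1$ there are $c_M,C_M>0$ with the following property, for every $K\ge1$ and every interval $I=[z_-,z_+]$ of length at least $1$. Let $\psi$ solve (\ref{psi}), and let $f\in C(I;H^1)$ solve $if_z+\frac12f_{tt}=F(\mathbf1+f)+R$. Suppose that for all $J\subset I$ with $|J|\le1$, and all $z\in J$,
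\[
\|f\|_{4,J}\le M|J|^{1/8}e^{-s(z_+-z)/2},\qquad\|D_JR\|_J\le q(z).
\]
Put $w=\psi-\mathbf1-f$ and
\[
E=e^{s(z_+-z_-)}\|w(z_-)\|_K+\int_Ie^{s(z_+-z)}q(z)\,dz .
\]
If $E\le c_M$, then $\|w(z)\|_K\le C_ME$ on $I$.
\end{lemma}

\begin{proof}
The polynomial $G(f)=F(\mathbf1+f)-A(f+\bar f)$ has only quadratic and cubic terms, and
\[
iw_z+\tfrac12w_{tt}=A(w+\bar w)+N-R,\qquad N=G(f+w)-G(f).
\]
Cut $I$ into intervals $J_n$ of equal length $\tau$, with left ends $l_n$, and let $W_n=\|w\|_{J_n}$. We have $\|A(w+\bar w)\|_{4/3,J}\lesssim|J|^{3/4}\|w\|_J$. So for small $\tau$, by (\ref{str}), a solution of the linearized equation with forcing $\Phi$ has $\|\cdot\|_{J_n}$ norm bounded by a constant times the sum of its initial norm and $\|D_{J_n}\Phi\|_{J_n}$. Split the forcing $N-R$ according to the intervals, and propagate each piece beyond its own interval by (\ref{semi}). This gives
\[
W_n\lesssim e^{s(l_n-z_-)}\|w(z_-)\|_K+\sum_{j\le n}e^{s(l_n-l_j)}\big(\|N\|_{4/3,J_j}+\|D_{J_j}R\|_{J_j}\big),
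\]
with a constant independent of $\tau$.

Let $\delta_j=M\tau^{1/8}e^{-s(z_+-l_j)/2}$, with $\tau$ so small that $\delta_j\le1$. Suppose that $W_j\le\delta_j$ for $j\le n$. The product rule and H\"older's inequality then give $\|N\|_{4/3,J_j}\lesssim\delta_jW_j$. Thus $V_n=e^{s(z_+-l_n)}W_n$ satisfies
\[
V_n\lesssim E/\tau+\sum_{j\le n}\delta_jV_j .
\]
Choose $\tau$ within a factor of two of a small number depending only on $M$, so that the term $j=n$ is absorbed on the left. Since $\sum_j\delta_j\lesssim M\tau^{-7/8}$, the discrete Gronwall inequality gives $V_n\le C_ME$. For small $E$ this implies $W_n\le\delta_n/2$. By continuity in the right end of the last interval, the supposition therefore holds on all of $I$.
\end{proof}

\begin{proof}[Proof of (\ref{burst})]
Apply Lemma \ref{l3} on $[0,z_1]$ with $f=f^{\rm lin}$ and $R=-G(f^{\rm lin})$. By (\ref{small}), (\ref{str}) and the linearized equation,
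\[
\|f\|_{4,J}\lesssim|J|^{1/8}K^{-5/6}e^{-3s(z_1-z)/4}.
\]
We may therefore take $q(z)=CK^{-5/3}e^{-3s(z_1-z)/2}$. The initial error is zero, so
\begin{equation}\label{stage1}
\|\psi-\mathbf1-f^{\rm lin}\|_K\lesssim K^{-5/3}\qquad(0\le z\le z_1).
\end{equation}
On this interval $e^{s(z-z_*)}\le\mu/K$. So both $\psi$ and $\Psi$ are within $O(K^{-5/6})$ of $\mathbf1$ in the norm $\|\cdot\|_K$, and (\ref{burst}) holds there.

At $z=z_1$ we have $e^{s(z_1-z_*)}=\mu/K$ and $\mu X=Y$. Hence (\ref{tail}), (\ref{match}) and (\ref{stage1}) give $\|\psi(z_1)-\Psi(z_1)\|_K\lesssim K^{-5/3}$.

Now apply Lemma \ref{l3} on $[z_1,z_*+Z]$ with $f=\Psi-\mathbf1$. The hypothesis on $f$ follows from (\ref{tail}), (\ref{c}) and (\ref{str}). By (\ref{res}), (\ref{B}) and Lemma \ref{l2}, we may take
\[
q(z)=C\big(K^{-1}e^{s(z-z_*)}+K^{-2/3}e^{2s(z-z_*)}\big).
\]
Then $E\lesssim K\cdot K^{-5/3}+K^{-1}\log K+K^{-2/3}$. Thus $\|\psi-\Psi\|_K\lesssim K^{-2/3}$, and (\ref{sob}) gives (\ref{burst}).
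\end{proof}

The statistics are now those of the Gaussian field $Y$, whose covariance is
\[
r(t,z)=\sum_kp_ke^{ikt-ik^2z/2}.
\]
The following is a space-time version of the Salem--Zygmund estimate for random trigonometric sums \cite{sz}. The factor $3$ appears because $Y$ decorrelates over $K^{-1}$ in $t$ and over $K^{-2}$ in $z$. We use the inequalities of Dudley, Borell and Slepian in their standard forms \cite{adler}.

\begin{lemma}\label{l4}
Let $\lambda=\log K$, and let $J$ be a deterministic interval whose length lies between a positive constant and $O(\lambda)$. Then $\lambda^{-1}\max_{\T\times J}|Y|^2\to3$ in probability.
\end{lemma}

\begin{proof}
Cover $\T\times J$ by a grid whose cells have sides comparable to $\lambda^{-2}K^{-1}$ and $\lambda^{-2}K^{-2}$. There are $K^{3+o(1)}$ cells. By (\ref{env}) and $|e^{iy}-1|^2\le2|y|$,
\[
\mathbb E|Y(t,z)-Y(t',z')|^2\lesssim K|t-t'|+K^2|z-z'| .
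\]
By Dudley's inequality, the oscillation of $Y$ on a cell has mean $O(\lambda^{-1})$. By Borell's inequality, it exceeds $1$ with probability $O(e^{-c\lambda^2})$. So w.h.p.\ it is at most $1$ on every cell. At each grid point $\mathbb P(|Y|^2>(3+\delta)\lambda)=K^{-3-\delta}$, and a union bound gives the upper estimate.

For the lower estimate, fix a small $\delta>0$. Bourgain's $L^6$ inequality \cite{bourgain} and (\ref{env}) give
\[
\|r\|_{L^6(\T\times[-1,1])}\le C_\delta\Big(\sum_k(1+k^2)^\delta p_k^2\Big)^{1/2}\le C_\delta'K^{\delta-1/2}.
\]
So the subset of $\T\times[-1,1]$ where $|r|>\delta$ has measure $O_\delta(K^{6\delta-3})$. Fix a subinterval $J'\subset J$ of constant length at most $1$. Choose points of $\T\times J'$ one at a time, each outside the translates of this subset by the points already chosen. We obtain $n\ge c_\delta K^{3-6\delta}$ points whose mutual correlations have modulus at most $\delta$.

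At these points the variables $\sqrt2\operatorname{Re}Y$ have unit variance. Slepian's inequality compares their maximum with that of $\sqrt\delta N_0+\sqrt{1-\delta}N_j$, $1\le j\le n$, where the $N_j$ are independent standard normal variables. Hence $\max|Y|^2\ge(1-\delta-o(1))\log n$ w.h.p. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of (\ref{height}) and (\ref{pdf})]
The denominator in $\eta^2$ is $2+o(1)$. For $z\le z_1$ we have $\eta=1+o(1)$. On $[z_1,z_*+Z]$, (\ref{burst}) gives
\begin{equation}\label{eta}
\eta=(1+o(1))\sqrt{x(z-z_*)}\,|Y|+O(1).
\end{equation}
Apply Lemma \ref{l4} on $[z_1,z_1+2\lambda/s]$, which w.h.p.\ contains this interval, and use $x\le x_*$. This gives the upper bound in (\ref{height}). For the lower bound, apply Lemma \ref{l4} on an arbitrarily short fixed interval centered at $z_1+\lambda/s=z_*+o(1)$.

For (\ref{pdf}), note that
\[
\tfrac12\big(|a+b\bar X|^2+|a+bX|^2\big)=1-x+x|X|^2+2\operatorname{Re}(\bar ab)\operatorname{Re}X .
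\]
At $z=z_*$ we have $\phi=\pi$, so $\bar ab$ is imaginary and the right side equals $1-x_*+x_*|X|^2$.

The distance $z_*$ depends only on the moduli $|\chi_k|$. The phases of the $\chi_k$ are uniform and independent of these moduli, so $Y(\cdot,z_*)$ has the same law as $Y(\cdot,0)$. The fraction of the period on which $|Y(t,0)|^2>y$ has mean $e^{-y}$. Its variance tends to zero: since $\langle|r(\cdot,0)|^2\rangle=\sum p_k^2\to0$, the Gaussian values $Y(t,0)$ and $Y(t',0)$ are asymptotically independent outside a set of pairs $(t,t')$ of vanishing measure. Taking $y$ arbitrarily close to $1+(h^2-1)/x_*$, from above and from below, gives (\ref{pdf}).
\end{proof}

It remains to describe the rogue wave itself. In the simulations of Ref.~\cite{ah}, large semi-focusing events were carried by one component and were fitted by a hyperbolic secant. In the weak noise limit they instead follow Lindgren's principle that a high Gaussian crest takes the shape of the covariance \cite{lindgren}.

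\begin{theorem}\label{t3}
In the setting of Theorem \ref{t2}, let $(t_0,z_0)$ maximize $\eta$ on $\T\times[0,z_*+Z]$, and fix $T>0$. Then, in probability, $z_0-z_*\to0$, $|u(t_0,z_0)/v(t_0,z_0)|\to1$, and
\[
\sup_{|\tau|\le T/K}\left(\left|\frac{u(t_0+\tau,z_0)}{u(t_0,z_0)}-r(\tau,0)\right|+\left|\frac{v(t_0+\tau,z_0)}{v(t_0,z_0)}-r(\tau,0)\right|\right)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By (\ref{height}), (\ref{eta}) and Lemma \ref{l4}, we have $x(z_0-z_*)\to x_*$ and $|Y(t_0,z_0)|^2=(3+o(1))\lambda$. The first statement follows.

Use the grid from the proof of Lemma \ref{l4}. For a grid point $(t,z)$ and a grid offset $\tau$, the Gaussian
\[
\Delta=Y(t+\tau,z)-r(\tau,0)Y(t,z)
\]
is independent of $Y(t,z)$ and has variance at most $1$. So the event that $|Y(t,z)|^2>(3-\delta)\lambda$ and $|\Delta|^2>2\delta\lambda$ has probability at most $K^{-3-\delta}$. There are $K^{3+o(1)}$ points and $O(\lambda^2)$ offsets with $|\tau|\le2T/K$, so w.h.p.\ none of these events occurs.

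Within a cell, $Y$ varies by at most $1$ and $r(\cdot,0)$ varies by $O(\lambda^{-2})$. Since $\delta$ is arbitrary,
\[
Y(t_0+\tau,z_0)=r(\tau,0)Y(t_0,z_0)+o(\sqrt\lambda)\qquad(|\tau|\le T/K).
\]
Finally, $r(\tau,0)$ is real because $p_k$ is even in $k$. Substitution in (\ref{burst}) proves the other two statements.
\end{proof}

The profile is explicit. For noise (A), (\ref{gain}), the estimate $z_1\sim K^4/s$ and dominated convergence give
\[
r(\tau/K,0)\longrightarrow\frac{\int_0^\infty y^{-2\alpha}e^{-4s^2/y^4}\cos(y\tau)\,dy}{\int_0^\infty y^{-2\alpha}e^{-4s^2/y^4}\,dy}.
\]
For noise (B) with $\log\varepsilon^{-1}=o(K^4)$, the limit is $(\sin2\tau-\sin\tau)/\tau$. In both cases the rogue wave is an oscillating packet of width $K^{-1}$, shared equally by the two components. It is neither a soliton nor a Peregrine wave.

To conclude, the MI growth rate does not order the heights of rogue waves in the CNLS system. For every $g>1$ and every period, the focusing system has the largest growth rate and a bounded amplitude. The semi-focusing system has a smaller rate, yet produces waves whose height diverges according to (\ref{height}). What distinguishes it is that the gain persists at arbitrarily high frequencies.

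These results are asymptotic. The divergence is slow, and at $g=2$ the limiting fraction (\ref{pdf}) of the window above $\eta=3$ is only $e^{-21}$. They do not conflict with the simulations of Ref.~\cite{ah}, which used localized pulses, $10\%$ noise and $z\le20$. They do show that the ordering of the focusing and semi-focusing cases seen there is reversed for weak noise on a cw. The semi-focusing system with $g\le1$, and its evolution after the first burst, are not treated here.

\end{document}
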